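\documentclass[a4paper,12pt]{amsart}

\usepackage{amssymb}
\usepackage{hyperref}

\newcommand\CC{\mathbb{C}}
\newcommand\Bb{\mathcal{B}}
\newcommand\go{G^{(0)}}
\newcommand\ag{A_R(G)}
\newcommand\supp{\operatorname{supp}}
\newcommand\Iso{\operatorname{Iso}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{remark}
\newtheorem{rmk}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\theoremstyle{definition}
\newtheorem{dfn}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}

\numberwithin{equation}{section}

\title[Uniqueness theorems for Steinberg algebras]{A short proof of the uniqueness theorems for Steinberg algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Ample groupoid; Steinberg algebra; uniqueness theorem; graded algebra}
\subjclass[2020]{16S99 (Primary); 16W50, 22A22 (Secondary)}

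\begin{document}

\begin{abstract}
Let $G$ be an effective Hausdorff ample groupoid. In a nonzero ideal of its Steinberg algebra,
choose a nonzero function whose support is a union of as few compact open bisections as possible.
We show that this support is a single bisection. The same argument applies to graded ideals, so it
proves the Cuntz-Krieger and graded uniqueness theorems of Clark, Farthing, Sims and Tomforde
together, over any commutative unital ring and with no countability assumption. We also include a
brief proof of their universal property.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A uniqueness theorem says that a homomorphism is injective as soon as it kills no member of a
distinguished family of idempotents. Cuntz and Krieger proved such a theorem for their
$C^*$-algebras in 1980 \cite{CK}. Algebraic versions, both graded and ungraded, later became basic
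tools for Leavitt path algebras (see \cite{Tom}).

Steinberg \cite{St10} and, independently, Clark, Farthing, Sims and Tomforde \cite{CFST} attached
to an ample groupoid $G$ a convolution algebra $A(G)$, now called its Steinberg algebra. Leavitt
path algebras are examples. For Hausdorff $G$ and complex coefficients, \cite{CFST} contains three
theorems:
\begin{enumerate}
\item $A(G)$ is universal for representations of the graded compact open bisections of $G$
    \cite[Theorem~3.11]{CFST};
\item if the units with trivial isotropy are dense, then every noninjective homomorphism of $A(G)$
    kills $1_K$ for some nonempty compact open set $K$ of units \cite[Theorem~5.2]{CFST}; and
\item the same holds for graded homomorphisms when the isotropy hypothesis is imposed only on the
    identity component $G_e$ of the grading \cite[Theorem~5.4]{CFST}.
\end{enumerate}
Our main purpose is to simplify the proof of the uniqueness theorems (2) and~(3). We also
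prove~(1), where the saving comes from a standard device rather than a new idea.

The original proofs of (2) and~(3) have already been improved, along two routes. Brown, Clark,
Farthing and Sims saw that it is enough for $G$ to be effective \cite[Lemma~4.2]{BCFS}. Clark and
Edie-Michell \cite[Theorems 3.2 and~3.4]{CE} and Steinberg \cite[Proposition~3.3]{St16} then
removed the reliance on complex scalars. These proofs move a function so that its support meets the
unit space, split off its restriction to the units, and compress the remainder to zero. The work
lies in \cite[Lemma~3.1]{BCFS}, which supplies, for a compact set $H$ of nonunits, a nonempty open
set $V$ with $VHV = \emptyset$ inside any nonempty open set of units. The generalisations in
\cite{CEP} and, recently, \cite{BCC} also rest on a compression lemma, applied at a suitably generic
unit.

The second route is due to Beuter, Gon\c{c}alves, \"Oinert and Royer \cite{BGOR}, who view $A(G)$
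as a skew inverse semigroup ring. In \cite[Theorem~3.4]{BGOR} they take an element of minimal length
in an ideal. They use minimality once to translate it, and again to show that the translate commutes
with the diagonal. One must then prove that the diagonal is maximal commutative.

We borrow the choice of a shortest element from \cite{BGOR}. That idea appears for crossed products
in \cite{OS} and is familiar from the proof of Dedekind's lemma on characters. We combine it with
the two-sided restrictions $1_X * f * 1_Y$ used in \cite{CFST}. The point is that the endpoints of
the arrows in a compact bisection $U$ form a closed subset of $\go \times \go$. One rectangle
$X \times Y$ therefore deletes all of $U$ while keeping any given arrow with other endpoints, and so
the support of a shortest element contains no such arrow (Lemma~\ref{lem:shortest}). This one step
replaces the splitting and the compression lemma of the first route, and the commutators and maximal
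commutativity of the second. It also respects gradings, so there is no need to reduce the graded
theorem to the ungraded one. The results are known; what we contribute is the argument.

\section{Preliminaries}\label{sec:prelims}

For a groupoid $G$ with unit space $\go$ and range and source maps $r$ and $s$, we put
$\Iso(G) := \{\gamma \in G : r(\gamma) = s(\gamma)\}$. For $S, T \subseteq G$, the set $ST$ consists
of all defined products $\alpha\beta$ with $\alpha \in S$ and $\beta \in T$. In particular, $uGu$ is
the isotropy group at a unit $u$. A \emph{bisection} is a set on which both $r$ and $s$ are
injective.

By a \emph{Hausdorff ample groupoid} we mean a locally compact Hausdorff groupoid for which
$s : G \to \go$ is a local homeomorphism and $\go$ is totally disconnected. These are the groupoids
of \cite{CFST}. We use only the following basic facts about them (see \cite[Section~3]{Exel} and
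\cite[Section~3]{St10}). The unit space is open, the maps $r$ and $s$ are open, and products of open
sets are open. The compact open bisections form a basis that is closed under products and inverses.

\begin{notation}
Throughout, $G$ is a Hausdorff ample groupoid, $R$ is a nonzero commutative unital ring, and
$c : G \to \Gamma$ is a continuous cocycle (that is, homomorphism) into a discrete group with
identity $e$. We write $G_n := c^{-1}(n)$. The family of compact open bisections on which $c$ is
constant, including $\emptyset$, is denoted $\Bb$. It is again a basis closed under products and
inverses.
\end{notation}

The \emph{Steinberg algebra} $\ag$ consists of the locally constant functions $f : G \to R$ for
which the clopen set $\supp(f) := \{\gamma : f(\gamma) \neq 0\}$ is compact. Its product is
$(f * g)(\gamma) = \sum_{\alpha\beta = \gamma} f(\alpha)g(\beta)$, and $A(G)$ means $A_\CC(G)$. For
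compact open bisections $U, V$ and compact open $X, Y \subseteq \go$, we have
\begin{equation}\label{eq:products}
1_U * 1_V = 1_{UV}
\quad\text{and}\quad
(1_X * f * 1_Y)(\gamma) = 1_X(r(\gamma))\, f(\gamma)\, 1_Y(s(\gamma)),
\end{equation}
because each convolution sum involved has at most one nonzero term.

A function is \emph{homogeneous} of degree $n$ if it is supported in $G_n$, and this grades $\ag$
by $\Gamma$. An ideal is \emph{graded} if it is spanned by homogeneous functions. Kernels of graded
homomorphisms are graded. When $c$ is trivial, $G_e = G$ and every ideal is graded.

\begin{rmk}\label{rmk:effective}
The open subgroupoid $G_e$ is called \emph{effective} if $\Iso(G_e) \setminus \go$ has empty
interior. This holds whenever $\{u \in \go : uG_eu = \{u\}\}$ is dense in $\go$. Indeed, if
$W \subseteq \Iso(G_e) \setminus \go$ is open, then $s(W)$ is open and misses that dense set, so
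$W = \emptyset$.
\end{rmk}

\section{\texorpdfstring{$\ag$}{A(G)} is a universal algebra}\label{sec:universal}

Nothing in this section is needed for the uniqueness theorems. The proof below is the textbook
argument that the integral of a simple function is well defined. It uses the same partition as
\cite[Remark~2.5]{CFST}. Testing a single linear relation, rather than comparing two disjoint
expansions of a function, gives well-definedness and linearity together.

\begin{dfn}
A \emph{representation of $\Bb$} in an $R$-algebra $B$ is a map $U \mapsto t_U$ from $\Bb$ to $B$
such that
\begin{enumerate}
\item[(R1)] $t_\emptyset = 0$;
\item[(R2)] $t_Ut_V = t_{UV}$ for $U, V \in \Bb$; and
\item[(R3)] $t_U + t_V = t_{U \cup V}$ for disjoint $U, V \in \Bb$ with $U \cup V \in \Bb$.
\end{enumerate}
\end{dfn}

\begin{theorem}\label{thm:universal}
Let $G$ be a Hausdorff ample groupoid with a continuous cocycle $c : G \to \Gamma$. The functions
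$1_U$, for $U \in \Bb$, span $\ag$ and form a representation of $\Bb$. For each representation $t$
of $\Bb$ in an $R$-algebra $B$, exactly one $R$-algebra homomorphism $\pi : \ag \to B$ sends every
$1_U$ to $t_U$.
\end{theorem}
\begin{proof}
The $1_U$ form a representation by~\eqref{eq:products}. Given $U_1, \dots, U_m \in \Bb$, partition
their union into finitely many \emph{cells}, two points sharing a cell when they lie in exactly the
same $U_i$. As $G$ is Hausdorff, each cell $W$ is a compact open subset of some $U_i$, so
$W \in \Bb$. Pick $\gamma_W \in W$.

For $f \in \ag$, compactness lets us choose the $U_i$ with union $\supp(f)$ and with $f$ constant on
each. Then $f = \sum_W f(\gamma_W) 1_W$. This proves spanning, and hence uniqueness of $\pi$.

Now take any $U_1, \dots, U_m \in \Bb$ and suppose that $\sum_i a_i 1_{U_i} = 0$. Every union of
cells inside $U_i$ belongs to $\Bb$, so (R1) and (R3) give $t_{U_i} = \sum_{W \subseteq U_i} t_W$.
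Therefore
\[
\sum_i a_i t_{U_i} = \sum_W \Big(\sum_i a_i 1_{U_i}(\gamma_W)\Big) t_W = 0.
\]
So $1_U \mapsto t_U$ extends to a linear map $\pi$. By (R2) and~\eqref{eq:products}, $\pi$ is
multiplicative on a spanning set, and so on all of $\ag$.
\end{proof}

\section{The uniqueness theorems}\label{sec:uniqueness}

As in \cite{Rigby}, we treat the Cuntz-Krieger theorem as the trivially graded case of the graded
theorem. We prove the latter in the generality of \cite[Theorem~3.4]{CE}.

\begin{theorem}\label{thm:main}
Let $G$ be a Hausdorff ample groupoid with a continuous cocycle $c : G \to \Gamma$ such that $G_e$
is effective. Then every nonzero graded ideal $I$ of $\ag$ contains $a1_K$ for some
$a \in R \setminus \{0\}$ and some nonempty compact open $K \subseteq \go$.
\end{theorem}

The first half of the proof does not involve effectiveness, so we state it separately.

\begin{lemma}\label{lem:shortest}
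Let $I$ be a nonzero graded ideal of $\ag$. There are a nonzero homogeneous $f \in I$ and a compact
open bisection $U \subseteq \supp(f)$ such that every element of $\supp(f)$ has the same range and
source as some element of $U$.
\end{lemma}
\begin{proof}
Every support is compact and open, and so is a finite union of compact open bisections. Choose a
nonzero homogeneous $f \in I$ and such an expression $\supp(f) = U_1 \cup \dots \cup U_m$ with $m$ as
small as possible over all choices of both. Put $U := U_1$.

Suppose that the conclusion fails at $\alpha \in \supp(f)$. Then $(r(\alpha), s(\alpha))$ lies
outside the compact, hence closed, set $\{(r(\beta), s(\beta)) : \beta \in U\}$. So there are compact
open $X, Y \subseteq \go$ with $r(\alpha) \in X$, $s(\alpha) \in Y$ and $XUY = \emptyset$.
By~\eqref{eq:products}, the function $1_X * f * 1_Y \in I$ is homogeneous, is nonzero at $\alpha$,
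and has support $XU_2Y \cup \dots \cup XU_mY$. Each $XU_iY$ is clopen in $U_i$ and so is a compact
open bisection. This contradicts the minimality of $m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $f$ and $U$ from Lemma~\ref{lem:shortest}, and let $T := \supp(f) \setminus U$. For each
$\alpha \in T$ there is exactly one $\beta \in U$ with $r(\beta) = r(\alpha)$, and it satisfies
$s(\beta) = s(\alpha)$, $c(\beta) = c(\alpha)$ and $\beta \neq \alpha$. Hence
$\beta^{-1}\alpha \in \Iso(G_e) \setminus \go$. These products make up the open set $U^{-1}T$, so
effectiveness forces $T = \emptyset$. Thus $\supp(f)$ is the bisection $U$.

Let $a$ be a nonzero value of $f$, and let $V := f^{-1}(a)$, a nonempty compact open subset of $U$.
For $\beta \in V$ and $\alpha \in U$, the product $\beta^{-1}\alpha$ is defined only when
$\alpha = \beta$. Therefore $a1_{s(V)} = 1_{V^{-1}} * f \in I$, and we take $K := s(V)$.
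\end{proof}

Theorems 5.2 and~5.4 of \cite{CFST} are special cases.

\begin{cor}\label{cor:CFST}
Let $G$ be a Hausdorff ample groupoid and let $\pi : A(G) \to B$ be a homomorphism with nonzero
kernel. Assume that either
\begin{enumerate}
\item $\{u \in \go : uGu = \{u\}\}$ is dense in $\go$; or
\item $\pi$ is graded with respect to a continuous cocycle $c : G \to \Gamma$ for which
    $\{u \in \go : uG_eu = \{u\}\}$ is dense in $\go$.
\end{enumerate}
Then $\pi(1_K) = 0$ for some nonempty compact open $K \subseteq \go$.
\end{cor}
\begin{proof}
In case~(1), let $c$ be trivial. In both cases $\ker(\pi)$ is a graded ideal, and $G_e$ is effective
by Remark~\ref{rmk:effective}. Apply Theorem~\ref{thm:main} and divide by $a$.
\end{proof}

Lemma~\ref{lem:shortest} also gives the generalised uniqueness theorem of Clark, Exel and Pardo
\cite[Theorem~3.1]{CEP}, in graded form and without their assumption of second countability.

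\begin{cor}\label{cor:generalised}
Let $G$ be a Hausdorff ample groupoid with a continuous cocycle $c : G \to \Gamma$. Every nonzero
graded ideal $I$ of $\ag$ contains a nonzero function supported in the interior of $\Iso(G_e)$.
\end{cor}
\begin{proof}
With $f$ and $U$ as in Lemma~\ref{lem:shortest}, put $g := 1_{U^{-1}} * f \in I$. Then
$g(s(\beta)) = f(\beta) \neq 0$ for $\beta \in U$, and the open set $\supp(g)$ lies in
$U^{-1}\supp(f) \subseteq \Iso(G_e)$.
\end{proof}

\begin{rmk}
Under the density hypothesis of Corollary~\ref{cor:CFST}, one can choose a point instead of
minimising. Take any nonzero homogeneous $f \in \ker(\pi)$. Since $s(\supp(f))$ is open, there is
$\alpha \in \supp(f)$ whose source has trivial isotropy in $G_e$. Let $U$ be a compact open bisection
containing $\alpha$ on which $f$ is constant. No element of the compact set $\supp(f) \setminus U$
has the same range and source as $\alpha$. A rectangle chosen as in Lemma~\ref{lem:shortest} then
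gives $1_X * f * 1_Y = f(\alpha)1_V$, where $V := XUY$ contains $\alpha$. Multiplying on the left by
$f(\alpha)^{-1}1_{V^{-1}}$ shows that $\pi(1_{s(V)}) = 0$. This variant follows the strategy of
\cite{CFST}, with the rectangle in place of the sequential argument of \cite[Lemma~5.3]{CFST}.
\end{rmk}

\begin{example}
Without effectiveness, a shortest element may need more than one bisection. Let $G = \{u, \gamma\}$
be the group of order two, with identity $u$ and the trivial cocycle, and let
$I = R(1_{\{u\}} - 1_{\{\gamma\}})$. Every nonzero element of the ideal $I$ has support $G$, so
$m = 2$. As Lemma~\ref{lem:shortest} predicts, the two arrows have the same endpoints. No rectangle
separates them, and $I$ contains no nonzero multiple of $1_{\{u\}}$.
\end{example}

\end{document}
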